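# A short proof of the Auroux–Donaldson–Katzarkov theorem on singular Lefschetz pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a near-symplectic 4-manifold carries a singular Lefschetz pencil with symplectic fibres, folded along the zero circles. The zero circles are surrounded by a Kähler shell on which the fold map is holomorphic, so one fixed almost complex structure suffices. Transversality comes from the Lovász local lemma. Donaldson's pencil theorem in dimension four is not assumed: it is a special case of the argument.

## 1. Statements and background

Let $X$ be a closed oriented 4-manifold. A closed 2-form $\omega$ is *near-symplectic* if it vanishes on a 1-dimensional submanifold $\Gamma$, has $\omega^2>0$ elsewhere, and vanishes transversely. The last condition means that along $\Gamma$ the image of $\nabla\omega$ is a 3-plane on which the wedge product is positive. Equivalently, $\omega^2\ge c\operatorname{dist}(\cdot,\Gamma)^2\,\mathrm{vol}$ near $\Gamma$. These are the closed forms that are self-dual with transverse zeros for some metric, which is the sense in which the notion is used in [ADK] and [Ho].

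On $\mathbb R^4$, with coordinates $(x_0,x_1,x_2,t)$ and $x_1+ix_2=re^{i\theta}$, put
$$Q=x_0^2-\tfrac12r^2,\qquad H=x_0r^2,\qquad \Omega=dQ\wedge dt+dH\wedge d\theta .$$
The form $H\,d\theta$ is smooth, and $\Omega^2=2(4x_0^2+r^2)\,\mathrm{vol}$. The two *model tubes* are the quotients of (a ball)$\times\mathbb R$ by
$$(x,t)\mapsto(x,t+2\pi)\qquad\text{and}\qquad(x,t)\mapsto(-x_0,x_1,-x_2,t+2\pi).$$
We call $\omega$ *standard* if $\Gamma$ has a neighbourhood $N$ consisting of model tubes on which $\omega=\kappa\Omega$, for a constant $\kappa>0$.

A *singular Lefschetz pencil* with singular set $\Gamma$ is a map $f:X\setminus A\to\mathbb{CP}^1$, with $A\subset X\setminus\Gamma$ finite, that has the following models in oriented local coordinates:

- $z_1/z_2$ at the *base points* $A$;
- $z_1^2+z_2^2$ at finitely many *Lefschetz points*;
- $Q+it$ along $\Gamma$;
- a submersion elsewhere.

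Its fibres are understood to contain $A$. The *components* of a fibre are the closures of the connected pieces left after deleting base points and singular points.

**Theorem A** ([ADK, Theorem 1]). *For a 1-dimensional submanifold $\Gamma\subset X$ the following are equivalent.*

1. *There is a near-symplectic form with zero set $\Gamma$.*
2. *There are a singular Lefschetz pencil with singular set $\Gamma$ and a class $h\in H^2(X;\mathbb R)$ that is positive on every component of every fibre.*

**Theorem B.** *Let $\omega$ be a standard near-symplectic form, and let $L$ be a Hermitian line bundle with a connection of curvature $-i\omega$. For every sufficiently large $k$ there is a singular Lefschetz pencil $f$ with singular set $\Gamma$ such that*

- *the fibres are $\omega$-symplectic away from their singular points;*
- *the fibres are Poincaré dual to $kc_1(L)$;*
- *$f=e^{Q+it}$ on a neighbourhood of $\Gamma$ that is independent of $k$.*

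Theorem B contains the precise form of the main result, [ADK, Theorem 2]. That theorem assumes in addition that $k$ is odd and that $L$ has holonomy $-1$ around each component of $\Gamma$.

**Previous proofs.** For $\Gamma=\emptyset$ these theorems are due to Donaldson [D1, D2] and Gompf [Go]. Auroux [Au] simplified Donaldson's transversality argument. His version still uses polynomial approximation, volume bounds for algebraic hypersurfaces, and Donaldson's iterative globalisation.

For $\Gamma\neq\emptyset$, the only construction I know that gives fibres symplectic for the given form is in Sections 2–6 of [ADK]. On top of Donaldson's theory, it uses an almost complex structure that degenerates with $k$, special peak sections on a family of quadrics, and a four-stage local model built from the Weierstrass function.

Broken Lefschetz fibrations were later constructed topologically [AK, Ba, Le]. The strongest result of this kind is due to Baykur and Saeki [BS]. For $\Gamma\ne\emptyset$, they use sequences of homotopy moves to produce a pencil folded along $\Gamma$ with $[\omega]$ positive on the fibres. That result does not make the fibres symplectic for the given form, and does not cover $\Gamma=\emptyset$.

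**What is new.** Apart from removing the parity and holonomy hypotheses, the contribution is the proof of Theorem B. It has three new ingredients.

1. There is a *Kähler* shell around $\Gamma$ on which $e^{Q+it}$ is holomorphic (§2). All estimates then take place in a fixed geometry, at a fixed distance from $\Gamma$.
2. We write $e^{Q+it}$ as a ratio of sections that are exponentially large on the inner side of the shell and exponentially small on the outer side. Adding ordinary peak sections then performs the gluing (§3).
3. A dimension count and the local lemma replace both the quantitative Sard theorem and the globalisation (§4).

Several ideas are borrowed. The coordinates $(Q,t,H,\theta)$ are those of [ADK], and the shell metric has the usual toric form [Gu]. Peak sections come from [Ti, D1], and Lemma 4 adapts an argument of [D2]. Treating transversality as avoidance by a higher jet is Auroux's idea [Au]. The converse (§7) is the Thurston–Gompf argument [Th, Go], as in [ADK], with a shortcut at the base points. All of these steps are proved below.

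Beyond textbook material, we quote two results.

**Local lemma** [EL]. *Consider finitely many events, each of probability at most $\mathsf p$, and each mutually independent of all but at most $\mathsf d\ge1$ of the others. If $4\mathsf p\mathsf d\le1$, then with positive probability none of them occurs.*

**Honda's normal form** [Ho, §4]. *If $\Gamma$ is the zero set of a near-symplectic form, then it is the zero set of a standard one.*

As in [ADK], Honda's result is used only to pass from Theorem B to Theorem A.

## 2. The Kähler shell

In §§2–6, $\omega$ and $L$ are as in Theorem B. On $N$ put
$$\alpha=\kappa(Q\,dt+H\,d\theta),\qquad F=e^{Q+it},$$
so that $d\alpha=\omega$.

**Lemma 1.** *There are a smooth function $u:X\to\mathbb R$, a constant $b>0$, and an $\omega$-compatible almost complex structure $J$ on $X\setminus\Gamma$ such that:*

*(a) $\Gamma\subset\{u<-5\}$ and $\{u\le5\}\subset N$;*

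*(b) on the shell $S=\{|u|<5\}$, the structure $J$ is integrable, and $dQ+i\,dt$ and $b\,du+i\alpha$ have type $(1,0)$.*

*Proof.* If $\Gamma=\emptyset$, take $u\equiv6$. Otherwise let $\psi=\frac12(Q^2+H^2)$, which vanishes exactly on $\Gamma$. Choose $\delta\in(0,1)$ so that $\{\psi\le15\delta\}$ is compact in $N$, and let
$$W=\{Q=0,\ |H|\le\delta\}\supset\Gamma .$$
Choose a smooth $\beta:[0,\infty)\to[0,1]$ with $\beta(y)=2y$ near $0$, with $\beta(y)\ge y$ on $[0,\delta]$, and with $\beta=1$ on $[\delta,\infty)$. On $N\setminus W$ define
$$
\begin{aligned}
G&=1, & \varphi&=\psi &&\text{where } Q\le0,\\
G&=\beta(|H|), & \varphi&=\psi-\int_{|H|}^\infty\Big(\frac y{\beta(y)}-y\Big)dy &&\text{where } Q>0 .
\end{aligned}
$$
The two lines agree where $|H|>\delta$, and $|H|=|x_0|r^2$ is smooth where $Q>0$. So $G$ and $\varphi$ are smooth on $N\setminus W$. Also $\psi-\delta\le\varphi\le\psi$.

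Off the axis $r=0$, the functions $Q,t,H,\theta$ are local coordinates and $G>0$. Define $J$ there by declaring
$$dQ+i\,dt\qquad\text{and}\qquad dH/G+i\,d\theta$$
to have type $(1,0)$. Both forms are closed, because $G$ is locally a function of $H$. So $J$ is integrable. It is compatible with $\Omega$, with metric $dQ^2+dt^2+dH^2/G+G\,d\theta^2$.

Near a point of the axis with $\pm x_0>0$, put $w=\sqrt{2|x_0|}\,(x_1\pm ix_2)$. Then $(Q+it,w)$ are smooth coordinates, and
$$dw/w=\pm(dH/G+i\,d\theta),\qquad dH\wedge d\theta=\tfrac i2\,dw\wedge d\bar w .$$
So the Kähler structure extends over the axis. The gluing map of the second model tube sends $(H,\theta)$ to $(-H,-\theta)$, so the construction is well defined on both tubes. Finally,
$$\kappa\,d\varphi+i\alpha=\kappa Q\,(dQ+i\,dt)+\kappa H\,(dH/G+i\,d\theta)$$
has type $(1,0)$.

Put $b=\kappa\delta$ and $u=\gamma(\varphi/\delta-7)$. Here $\gamma$ is smooth and nondecreasing, equals the identity on $[-5,5]$, and is constant on $(-\infty,-6]$ and on $[6,\infty)$. We have $\varphi<\delta$ near $W$, and $\varphi\ge13\delta$ where $\psi\ge14\delta$. Hence $u$ extends by constants to $X$ and satisfies (a).

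The space of compatible complex structures on a symplectic vector space is contractible, so $J$ extends from a neighbourhood of $\overline S$ to $X\setminus\Gamma$. ∎

Each tube retracts to a circle. So $L^k|_N$ has a unitary frame $e$ with $\nabla e=-i(k\alpha+a\,dt)e$, where $a\in[0,1)$ is constant on each tube. Define
$$\sigma=k^2\exp(-kbu-aQ)\,e .$$
Then
$$\nabla\sigma=-\big(k(b\,du+i\alpha)+a(dQ+i\,dt)\big)\sigma. \tag{1}$$
By Lemma 1, both $\sigma$ and $F\sigma$ are holomorphic on $S$.

## 3. The sections

Fix a metric $g$ on $X$ that equals $\omega(\cdot,J\cdot)$ on $\{u\ge-5\}$. Unless stated otherwise, norms and the distance $d$ refer to the rescaled metric $kg$. Write $|s|_j=\sum_{i\le j}|\nabla^is|$. Positive constants $C,c$ depend only on the fixed data. In particular they are independent of $k$ and of the parameter $\Lambda$ introduced below.

Let $K=\{u\ge0\}$. For $p\in K$, let $U_p$ be the $g$-ball about $p$ of a small fixed radius, on which $|u-u(p)|<1$. Choose complex coordinates $z$ on $U_p$, centred at $p$, such that $dz$ is a complex linear $g$-isometry at $p$. Choose a nowhere zero section $e_p$ of $L|_{U_p}$, and write $\nabla e_p=\vartheta e_p$. If $u(p)\le3$, then $U_p\subset S$, and we take $z$ and $e_p$ holomorphic. By compactness, these choices can be made with uniform bounds on all derivatives.

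At $p$ we have $d\vartheta=-i\omega=d(-\frac12\bar z\cdot dz)$. So the first-order Taylor polynomial of $\vartheta+\frac12\bar z\cdot dz$ is closed, and equals $dP_0$ for a polynomial $P_0$ in $z,\bar z$. In the holomorphic case $\vartheta$ has type $(1,0)$, so $P_0$ is holomorphic. Replacing $e_p$ by a constant multiple of $e^{-P_0}e_p$, we obtain
$$|e_p(p)|=1,\qquad\vartheta=-\tfrac12\bar z\cdot dz+O(|z|^2).$$
Since $d\log|e_p|=\operatorname{Re}\vartheta$, we have $e^{-|z|^2}\le|e_p|\le e^{-|z|^2/5}$ if the radius is small enough.

Let $\chi_p$ be a cutoff supported in $U_p$ and equal to $1$ on the ball of half the radius. Let $\mathcal P\cong\mathbb C^6$ be the space of complex polynomials of degree at most $2$ on $\mathbb C^2$. For $P\in\mathcal P$ define the peak section
$$\langle P\rangle_p=\chi_p\,P(\sqrt k\,z)\,e_p^k .$$

**Lemma 2.** *For large $k$, the section $s=\langle P\rangle_p$ of $L^k$ has the following properties.*

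*(a) $|s|_3(x)\le C|P|e^{-d(p,x)}$.*

*(b) $|\bar\partial s|_1(x)\le Ck^{-1/2}|P|e^{-d(p,x)}$. If $u(p)\le3$, the factor $k^{-1/2}$ can be replaced by $e^{-ck}$.*

*(c) Let $d(p,x)\le1$ and let $v\in T_xX$ be a unit vector. The linear maps sending $P$ to*
$$s(x),\qquad(s,\nabla s)(x),\qquad(s,\nabla s,\nabla_v\nabla s)(x)$$
*are bounded below by $c$ on complex subspaces of dimensions $1$, $3$ and $5$ respectively.*

*Proof.* Use the coordinates $\zeta=\sqrt kz$. In them $kg$ is uniformly equivalent to the Euclidean metric and has bounded derivatives. The tensors $J-i$ and $k\vartheta+\frac12\bar\zeta\cdot d\zeta$, and their derivatives, are $O(k^{-1/2}(1+|\zeta|)^2)$.

Hence the derivatives of $P(\zeta)e_p^k$ are bounded by $|P|e^{-|\zeta|^2/5}$ times a polynomial in $|\zeta|$. The same holds for $\bar\partial(P(\zeta)e_p^k)$, with an extra factor $k^{-1/2}$, and this form vanishes identically if $u(p)\le3$. The derivatives of $\chi_p$ are supported where $|\zeta|^2\ge ck$. This proves (a) and (b).

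For (c), translate and unitarily rotate $\zeta$ to get coordinates $\xi_1,\xi_2$ vanishing at $x$, with $d\xi_2(v)=0$. Use the spans of the first one, three and five of
$$1,\quad \xi_1,\quad \xi_2,\quad \xi_1^2,\quad \xi_1\xi_2 .$$
The three maps are bounded, and block triangular with respect to degree. Their diagonal blocks are bounded below, because $|e_p^k(x)|\ge c$ and $|d\xi_1(v)|\ge c$. ∎

Fix a maximal $1$-separated set of *centres* $p\in K$. Comparing volumes shows that, for $\tau\le1\le D$, a $\tau$-separated set has at most $C(D/\tau)^4$ points in any ball of radius $D$. In particular, for all $x\in X$ and $D\ge0$,
$$\sum_{p:\ d(p,x)\ge D}e^{-d(p,x)}\le Ce^{-D/2}. \tag{2}$$

Let $\chi(u)$ be a cutoff equal to $1$ for $u\le2$ and to $0$ for $u\ge3$. An *admissible pair* is a pair of sections of $L^k$ over $X$ of the form
$$s=(s_0,s_1)=\chi(u)\,(\sigma,F\sigma)+\sum_p\langle a_p\rangle_p,\qquad a_p\in\mathcal P\oplus\mathcal P,\quad|a_p|\le1 .$$
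The pencil will be $f=s_1/s_0$, slightly corrected. Its fibres are the zero sets of the sections $s_\lambda=\lambda_0s_0+\lambda_1s_1$, for unit vectors $\lambda\in\mathbb C^2$.

Divide $K$ into two zones, each with its own parameter:
$$Y_1=\{u\ge1\},\quad \Lambda_1\text{ a large constant};\qquad\quad Y_2=\{0\le u\le1\},\quad\Lambda_2=k^4 .$$
We choose $\Lambda_1$ first and then take $k$ large. For either zone $(Y,\Lambda)$, every admissible pair satisfies
$$|s|_3\le\Lambda,\qquad|\bar\partial s|_1\le\Lambda^{-500}\qquad\text{within distance }1/\Lambda\text{ of }Y. \tag{3}$$

To check this, note that by (1) the first term of $s$ has $|\cdot|_3\le Ck^{7/2}e^{-kbu}$. By Lemma 2 and (2), the sum has $|\cdot|_3\le C$ and $|\bar\partial\,\cdot|_1\le Ck^{-1/2}$.

- Near $Y_1$ we have $u\ge\frac12$, so the first term is exponentially small, and (3) follows.
- Near $Y_2$ we have $-1/k\le u<2$, so the first term is holomorphic and $O(k^{7/2})$. Only centres with $u(p)\le3$ contribute there, so $|\bar\partial s|_1\le Ce^{-ck}$. Again (3) follows.

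The second case is the purpose of the shell: polynomial growth in $k$ is harmless against an exponentially small error. From now on the two zones are treated identically.

## 4. Transversality

For a pair $s$ and a point $x$, let $T(s,x)$ be the smallest value taken at $x$ by either of
$$|s|+|\nabla s_\lambda|,\qquad\qquad|s_\lambda|+|\nabla s_\lambda|+|\nabla_v\nabla s_\lambda|, \tag{4}$$
as $\lambda\in\mathbb C^2$ and $v\in T_xX$ range over unit vectors. The first quantity detects degenerate base points, and the second detects degenerate critical points.

We have $|T(s,x)-T(s',x)|\le C|s-s'|_2(x)$. By parallel transport and (3), if $s$ is admissible, $x,y\in Y$ and $d(x,y)\le1/\Lambda$, then
$$|T(s,x)-T(s,y)|\le C\Lambda\,d(x,y).$$

The next lemma rests on a dimension count. Vanishing of the second quantity in (4) imposes ten real conditions, whereas $(x,[\lambda],v)$ has only $4+2+3=9$ parameters. For the first quantity the numbers are eight and six.

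**Lemma 3.** *Let $(Y,\Lambda)$ be either zone and put $\eta=\Lambda^{-40}$. Given an admissible pair with all $|a_p|\le\frac12$, one can change each $a_p$ by at most $1/\Lambda$ so that $T\ge2\eta$ on $Y$.*

*Proof.* Add to the $a_p$ independent random vectors, each uniform in the ball of radius $1/\Lambda$ in $\mathcal P\oplus\mathcal P$. Call the resulting pair $s'$.

Put $\tau=\eta/\Lambda^2$, and let $x$ range over a maximal $\tau$-separated subset of $Y$. Let $s^x$ be the admissible pair obtained by making only the changes at centres with $d(p,x)\le\Lambda$. Let $E_x$ be the event $T(s^x,x)<3\eta$.

*Probability.* Fix $\lambda$ and $v$. Choose a centre $p$ with $d(p,x)\le1$, and condition on the random vectors at all other centres. Each quantity in (4) is then a norm of an affine function of the random vector at $p$.

After a unitary change of $(s_0,s_1)$ we may assume $s_\lambda=s_1$. By Lemma 2(c), the linear parts of these two affine functions are bounded below on subspaces of complex dimensions $1+3$ and $5$. By Fubini's theorem, the two quantities are less than $4\eta$ with probabilities at most $C(\Lambda\eta)^8$ and $C(\Lambda\eta)^{10}$ respectively.

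The quantities (4) do not depend on the phase of $\lambda$. Moving $\lambda$ and $v$ by $\tau$ changes them by at most $C\Lambda\tau\le\eta$. So it suffices to test $C\tau^{-2}$ values of $\lambda$ and $C\tau^{-3}$ values of $v$. This gives
$$\Pr(E_x)\le C\tau^{-2}(\Lambda\eta)^8+C\tau^{-5}(\Lambda\eta)^{10}\le C\Lambda^{20}\eta^5 .$$

*Dependence.* The event $E_x$ is mutually independent of all the $E_y$ with $d(x,y)>2\Lambda$, since they involve different random vectors. The number of remaining events is at most
$$C(\Lambda/\tau)^4=C\Lambda^{12}\eta^{-4}.$$

The product of the two bounds is $C\Lambda^{32}\eta=C\Lambda^{-8}$, which is less than $\frac14$ for large $\Lambda$. By the local lemma, there is an outcome in which no $E_x$ occurs.

By Lemma 2(a) and (2), $|s'-s^x|_2(x)\le Ce^{-\Lambda/2}$. Every $y\in Y$ is within $\tau$ of some $x$, so
$$T(s',y)\ge3\eta-Ce^{-\Lambda/2}-C\Lambda\tau\ge2\eta .\qquad∎$$

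Start with all $a_p=0$, and apply Lemma 3 first to $Y_1$ and then to $Y_2$. The second step changes $T$ by $O(k^{-4})$, which is less than $\Lambda_1^{-40}$ for large $k$. We obtain an admissible pair $s$ such that, in both zones,
$$T(s,\cdot)\ge\eta=\Lambda^{-40}\quad\text{on }Y. \tag{5}$$

## 5. The critical points

For a complex-valued covector $\ell$, the form $i\,\ell\wedge\bar\ell\wedge\omega$ is a positive multiple of $(|\ell^{1,0}|^2-|\ell^{0,1}|^2)\,\omega^2$. So if $|\ell^{0,1}|<|\ell^{1,0}|$, then $\ell$ is onto and $\omega$ is positive on its kernel.

Call a point of $\{u\ge-1\}$ *bad* if, for some unit $\lambda$, we have $s_\lambda=0$ and $|\partial s_\lambda|\le|\bar\partial s_\lambda|$ there. Away from base points, this says $|\partial f|\le|\bar\partial f|$. At a point that is not bad, every fibre through the point is smooth and symplectic.

**Lemma 4.** *Let $p$ be a bad point in the zone $(Y,\Lambda)$. Put $\mu=\eta/\Lambda$ and $\rho=\mu^6$. One can change $s$ on a compact subset of $B(p,2\rho)$ so that $B(p,6\rho)$ contains no base point, $p$ is its only bad point, and $p$ is a Lefschetz point.*

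*Proof.* Put $\varepsilon=\Lambda^{-500}\le\mu^{12}$. After a unitary change of $(s_0,s_1)$, we have $s_1(p)=0$ and $|\nabla s_1(p)|\le2\varepsilon$. By (5),
$$|s_0(p)|\ge\eta/2,\qquad|\nabla_v\nabla s_1(p)|\ge\eta/2\quad\text{for all unit }v .$$
By (3), on $B(p,\mu/4)$ we have $|s_0|\ge\eta/4$, and so $f=s_1/s_0$ satisfies $|f|_3\le C\mu^{-4}$ there.

Use geodesic normal coordinates $z\in(T_pX,J)=\mathbb C^2$ for the metric $kg$. Differentiating $s_1=fs_0$ at $p$ gives
$$f=0,\qquad df=O(\varepsilon\mu^{-1}),\qquad\operatorname{Hess}f=\frac{\nabla\nabla s_1}{s_0}+O(\varepsilon\mu^{-2}).$$
The Hessian is symmetric. Since $\nabla\bar\partial s_1$ and $\nabla s_1$ are $O(\varepsilon)$ at $p$, it is also complex linear in its second argument, up to $O(\varepsilon\mu^{-2})$. It is therefore within $O(\varepsilon\mu^{-2})$ of the Hessian of a holomorphic quadratic form $q(z)$. As $|s_0|\le\Lambda$, the lower bound on $\nabla_v\nabla s_1$ gives
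$$|dq(z)|\ge c\mu|z| .$$
In particular $q$ is nondegenerate.

Write $f=q+E$. For $|z|\le6\rho$, Taylor's theorem gives
$$\rho^{-1}|E|+|dE|\le C(\varepsilon\mu^{-2}+\mu^{-4}\rho^2)\le C\mu^2\rho .$$
Let $\chi_0$ be a fixed cutoff equal to $0$ on $[0,1]$ and to $1$ on $[\frac32,\infty)$. Set
$$\tilde f=q+\chi_0(|z|/\rho)\,E,$$
and replace $s_1$ by $\tilde fs_0$.

Then $\tilde f=q$ for $|z|\le\rho$, and $|d\tilde f-dq|\le C\mu|dq|$ for $\rho\le|z|\le6\rho$. Also $J=i+O(\rho)$ on this ball. Hence, for large $\Lambda$, we have $|\bar\partial\tilde f|<|\partial\tilde f|$ whenever $0<|z|\le6\rho$. ∎

## 6. Proof of Theorem B

*The region $u\le-1$.* All peak sections vanish here, so $f=F=e^{Q+it}$. This is the required model along $\Gamma$. Off $\Gamma$ it is a submersion with symplectic fibres, because $dQ\wedge dt\wedge\Omega=\frac12\Omega^2>0$.

*The region $-1\le u\le0$.* Write $s=(\sigma+R_0,\,F\sigma+R_1)$. In the fixed metric $g$ we have
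$$|R_j|\le C,\qquad|\nabla R_j|\le C\sqrt k,\qquad|\sigma|\ge ck^2,\qquad|\nabla\sigma|\le Ck|\sigma| .$$
So $R_j/\sigma=O(1/k)$ in $C^1$. Therefore
$$f=\frac{F+R_1/\sigma}{1+R_0/\sigma}$$
is within $O(1/k)$, in $C^1$, of the holomorphic submersion $F$. For large $k$ this compact region has no base points and no bad points.

*Base points in $K$.* At a zero of $s$, (5) gives $|\nabla s_\lambda|\ge\eta$ for all $\lambda$, while $|\bar\partial s|\le\Lambda^{-500}$. So the point is not bad. Moreover $\partial s$ is a complex isomorphism with least singular value at least $c\eta$, so $\nabla s$ is an orientation-preserving isomorphism. In a local frame of $L^k$, the pair $(s_1,s_0)$ is thus an oriented chart in which $f=z_1/z_2$. In particular there are finitely many base points.

*Bad points in $K$.* These form a compact set, covered by the balls $B(p,2\rho)$ of Lemma 4, where $\rho$ depends on the zone of $p$. By the finite Vitali covering lemma, there are finitely many disjoint such balls whose triples $B(p,6\rho)$ cover the bad set.

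Lemma 4 shows that $B(p,6\rho)\setminus B(p,2\rho)$ contains no bad point, since $s$ is not changed there. So the disjoint balls already contain every bad point. Apply Lemma 4 in each of them. The only bad points left are their centres, and these are Lefschetz points. The balls lie in $\{u>-1\}$, so $f$ is unchanged on $\{u\le-1\}$.

Thus $f$ is a singular Lefschetz pencil with symplectic fibres. Its fibres are the zero sets of the sections $s_\lambda$ of $L^k$, cut out transversely away from their singular points. They are therefore dual to $kc_1(L)$. ∎

**Remark.** The decomposition stated in the abstract of [ADK] follows. Add to $f$ a small multiple of a bump function at each Lefschetz point, to move its value off the equator $|f|=1$. Then blow up the base points. Over the two discs complementary to a thin equatorial annulus, $f$ is a symplectic Lefschetz fibration. Over the annulus, $\arg f$ is a fibre bundle over $S^1$. On each fibre of this bundle, $\log|f|$ is a Morse function with one critical point, modelled on $Q$, for each component of $\Gamma$.

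## 7. Proof of Theorem A

**(1) ⇒ (2).** By Honda's normal form, take $\omega$ standard. Since $H^2(N;\mathbb R)=0$, the group $H^2(X;\mathbb R)$ has a basis represented by closed forms that vanish near $\Gamma$. Add a small combination of these to make $[\omega]$ rational, and rescale to make $[\omega]/2\pi$ integral. The form is still standard with zero set $\Gamma$, and now $L$ exists. Apply Theorem B and take $h=[\omega]$.

**(2) ⇒ (1).** Let $\nu$ be the Fubini–Study form on $\mathbb{CP}^1$. Let $Z$ be the union of $\Gamma$, the base points and the Lefschetz points. Call a closed 2-form $\xi$ *adapted* if:

- $\xi\wedge f^*\nu>0$ off $Z$, that is, $\xi$ is positive on the fibres;
- at each base point and Lefschetz point, $\xi$ is positive on the complex lines of the local model;
- $\xi$ vanishes on $\Gamma$, and $\xi\wedge f^*\nu\ge c\operatorname{dist}(\cdot,\Gamma)^2\,\mathrm{vol}$ near $\Gamma$.

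*Step 1: an adapted form near $Z$.* Near base points and Lefschetz points, let $\xi_0$ be the standard Kähler form of the local model.

Cover $\Gamma$ by finitely many charts of the form (ball)$\times$(interval) in which $f=Q+it$. After reflecting $t$ and $x_2$ if necessary, these charts respect the orientations of both source and target. Choose functions $\chi_j(t)\ge0$, compactly supported in the intervals, with positive sum along $\Gamma$. On a thin tube about $\Gamma$ put
$$\xi_0=\sum_jd\big(\chi_j(t)\,H\,d\theta\big),$$
each term being written in its own chart. This form vanishes on $\Gamma$. Since $dt\wedge f^*\nu=0$, the wedge product of the $j$th term with $f^*\nu$ is a positive multiple of $\chi_j\Omega^2$. So $\xi_0$ is adapted near $Z$.

*Step 2: an adapted form on $X$.* A regular neighbourhood of $Z$ has $H^2=0$. So $h$ has a representative $\xi_1$ equal to $\xi_0$ near $Z$.

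Let $\Sigma_y$ be the fibre over $y$. On the punctured surface $\Sigma_y\setminus Z$, the form $\xi_1$ is positive near the punctures and has positive integral on each component. Hence there is an area form that agrees with $\xi_1$ near the punctures and has the same integrals. The difference is $d\beta_y$, for a compactly supported 1-form $\beta_y$ on $\Sigma_y\setminus Z$. Extend $\beta_y$ to a 1-form with compact support in $X\setminus Z$.

The form $\xi_1+d\beta_y$ equals $\xi_0$ near $Z$ and is positive on $\Sigma_y\setminus Z$. By compactness it is positive, off $Z$, on all fibres over a neighbourhood of $y$. Take a finite partition of unity $\{\phi_y\}$ on $\mathbb{CP}^1$ subordinate to these neighbourhoods, and set
$$\xi=\xi_1+d\sum_y(\phi_y\circ f)\,\beta_y .$$
This equals $\xi_0$ near $Z$, and on each fibre it restricts to a convex combination of positive forms. So $\xi$ is adapted.

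*Step 3: nondegeneracy.* Choose small balls about the base points and Lefschetz points on which $\xi$ is positive on complex lines. Near a base point, $f^*\nu$ is a positive constant times $i\partial\bar\partial\log|z|^2$. Replace $\log|z|^2$ by $m(\log|z|^2)$, where $m$ is smooth and convex, is constant near $-\infty$, and is the identity near the value taken on the boundary of the ball.

This turns $f^*\nu$ into a smooth closed form $\tilde\nu$ on $X$. It equals $f^*\nu$ outside the balls, and is a nonnegative $(1,1)$-form in the balls of both kinds. Put
$$\omega=\xi+M\tilde\nu .$$
For $M\ge0$ this form is adapted, and $\omega^2>0$ in the balls. Outside the balls,
$$\omega^2=\xi^2+2M\,\xi\wedge f^*\nu .$$
Near $\Gamma$ we have $\xi^2=O(\operatorname{dist}(\cdot,\Gamma)^2)$. So for large $M$ we get $\omega^2>0$ off $\Gamma$, and $\omega^2\ge c\operatorname{dist}(\cdot,\Gamma)^2\,\mathrm{vol}$ near $\Gamma$. Thus $\omega$ is near-symplectic with zero set $\Gamma$, and it makes the fibres symplectic. ∎

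**Remark.** This also gives the canonical deformation class of [ADK, Theorem 3]. Adapted forms make up a convex set, and Step 3 works uniformly along a segment of them. If $\xi$ is already near-symplectic, so is $\xi+M\tilde\nu$ for every $M\ge0$. Hence any two adapted near-symplectic forms are joined by a path of such forms.
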